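\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\proof{\smallskip\noindent{\bf Proof.}\ }
\def\endproof{\hfill$\square$\medskip}
\def\A{{\cal A}} \def\K{{\cal K}} \def\E{{\cal E}}
\def\Z{\mathbb{Z}}
\def\Res{\mathop{\rm Res}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}

\title{\textbf{Which Deformations of Coxeter Arrangements Satisfy the
``Riemann Hypothesis''?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set $S$ of integers defines, for every root system, the
arrangement
\[ \alpha(x)=s,\qquad \alpha>0,\quad s\in S. \]
Postnikov and Stanley conjectured that for an unbalanced interval $S$
all roots of the characteristic polynomial have the same real part.
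This is now known. We show that the property has an arithmetic source
and is shared by exponentially many other sets. An unbalanced
transitive set $S$ satisfies the associated functional equation for all
root systems if and only if it is a complete residue system modulo
$|S|$. If $S$ is close enough to an interval, in a sense independent
of the root system, the same condition is equivalent to the ``Riemann
hypothesis'' itself. The main tool is a theorem on differential
operators that produce real-rooted polynomials of every degree although
their symbols may have nonreal zeros.
\end{abstract}

\section{Introduction}

Let $\Phi$ be an irreducible crystallographic root system of rank
$\ell$ with Coxeter number $h$. Let $S\subset\Z$ be a set of $N\ge1$
elements. We consider the arrangement $\A_\Phi(S)$ of hyperplanes
\begin{equation}
\alpha(x)=s,\qquad \alpha\in\Phi^+,\quad s\in S,
\end{equation}
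and its characteristic polynomial $\chi_\Phi(S,q)$. The sets $\{0\}$,
$\{0,1\}$ and $\{1\}$ give the Coxeter, Shi and Linial arrangements.
The roots of $\chi_\Phi(S,q)$ have mean $Nh/2$. We say that $S$
satisfies the \emph{Riemann hypothesis} for $\Phi$ if all of them have
real part $Nh/2$. This implies the \emph{functional equation}
\begin{equation}\label{eq:fe}
\chi_\Phi(S,Nh-q)=(-1)^\ell\chi_\Phi(S,q).
\end{equation}

Postnikov and Stanley~\cite{PS} proved the Riemann hypothesis in type
$A$ for the intervals $S=[-a+1,b-1]$, $0\le a<b$, and conjectured it for
every $\Phi$. Athanasiadis~\cite{Ath99} settled the classical types.
For these intervals Yoshinaga~\cite{Y1,Y2} proved (\ref{eq:fe}) in
general and treated many exceptional cases, and Tamura~\cite{T}
completed the proof. These results leave open which property of the set
$S$ is responsible, and which other sets have it. These are the
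questions we study.

For an arbitrary $S$ put
\[
M_+=\{k\ge1: k\notin S\},\qquad M_-=\{k\ge0: -k\notin S\},
\]
\[
a=\#\{s\in S:s\le0\},\qquad b=1+\#\{s\in S:s>0\},
\]
so that $N=a+b-1$. Following Bernardi~\cite{B}, we call $S$
\emph{transitive} if
\[
M_++M_+\subseteq M_+,\qquad M_-+M_-\subseteq M_-,\qquad
M_++M_-\subseteq M_+\cap M_-.
\]
The \emph{defect} of $S$ is the least integer $d\ge1$ such that $M_+$
contains all integers $\ge b+d$ and none below $b-d$, and $M_-$
contains all integers $\ge a+d$ and none below $a-d$. Thus $S$ is the
interval $[-a+1,b-1]$, altered within distance $d$ of its ends. Every
set with $b\ge a\ge3d$ is transitive.

Our two main results are as follows.

\begin{theorem}\label{th:fe}
For a transitive set $S$ with $a<b$ the following are equivalent:
\begin{enumerate}
\item $S$ is a complete residue system modulo $|S|$;
\item the functional equation holds for every root system;
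\item the functional equation holds for every root system of type $A$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:rh}
There is an absolute constant $C$ such that, for every transitive set
$S$ with $b-a\ge Cd$, the following are equivalent:
\begin{enumerate}
\item $S$ is a complete residue system modulo $|S|$;
\item $S$ satisfies the Riemann hypothesis for every root system;
\item $S$ satisfies the Riemann hypothesis for every root system of
type $A$.
\end{enumerate}
\end{theorem}

For example, start with $[-4k+1,\,4k+\lceil Ck\rceil]$ and add $N$ to
any subset of its $k$ smallest elements. The result has $d\le k$ and
$a\ge3k$, so all $2^k$ sets obtained in this way satisfy the Riemann
hypothesis for all root systems.

The difficulty in Theorem~\ref{th:rh} is that $C$ does not depend on
the rank. For a fixed $\Phi$ one can use a limit argument of
Yoshinaga~\cite{Y2}. The known proofs for unbounded rank factor an
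operator into pieces $P(q)\mapsto P(q-1)+zP(q)$ with $|z|=1$. In our
setting the symbol of the operator need not even be entire.
Theorem~\ref{th:real} replaces the factorization.

Our classification is not complete. It says nothing about nontransitive
sets, and the constant $C$ produced by the proof is enormous. We will
see, however, that neither transitivity in Theorem~\ref{th:fe} nor the
bound on the defect in Theorem~\ref{th:rh} can be omitted.

Section~\ref{sec:roots} collects facts about root systems. In
Section~\ref{sec:formulae} we compute $\chi_\Phi(S,q)$ for transitive
sets, and in Section~\ref{sec:fe} we deduce Theorem~\ref{th:fe}.
Section~\ref{sec:real}, which can be read on its own, contains the
theorem on real zeros. We apply it in Section~\ref{sec:rh} to prove
Theorem~\ref{th:rh}. Finally, Section~\ref{sec:semi} treats sets far
from intervals, including a family attached to numerical semigroups.

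\section{Root Systems and Eulerian Polynomials}\label{sec:roots}

Let $W$ be the Weyl group, $Q^\vee$ the coroot lattice, $Z$ the
coweight lattice, and $f=[Z:Q^\vee]$. Let $\alpha_1,\dots,\alpha_\ell$
be the simple roots and $-\alpha_0$ the highest root. The \emph{marks}
$c_i$ are defined by $\sum_{i=0}^\ell c_i\alpha_i=0$ and $c_0=1$. Let
$\rho$ be their least common multiple. We use the standard facts that
$\sum c_i=h$, that $|W|=f\,\ell!\,c_0\cdots c_\ell$, and that every
prime dividing $\rho$ divides $h$.

Define the Eulerian polynomial by
$\sum_{k\ge1}k^\ell x^k=\E_\ell(x)/(1-x)^{\ell+1}$. Since
$\sum_k k^\ell e^{ks}-\ell!\,(-s)^{-\ell-1}$ is regular at $s=0$,
\begin{equation}\label{eq:euler}
\E_\ell(e^s)=\ell!\left(\frac{e^s-1}{s}\right)^{\ell+1}+O(s^{\ell+1}).
\end{equation}
Write $[c]_x=1+x+\cdots+x^{c-1}$. Lam and Postnikov~\cite{LP} proved
that
\begin{equation}\label{eq:LP}
\frac1f\sum_{w\in W}\ \prod_{i:\,w\alpha_i>0}x^{c_i}
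=[c_0]_x\cdots[c_\ell]_x\,\E_\ell(x).
\end{equation}

Let $L(q)$ be the number of $x\in Z/qZ$ such that
$\alpha(x)\notin S+q\Z$ for all $\alpha\in\Phi^+$. By the finite field
method~\cite{Ath96}, $L(q)=\chi_\Phi(S,q)$ for all large primes $q$.

For a power series $\psi$ we will often use the identity
\begin{equation}\label{eq:res}
\ell!\,\Res_{p=0}\,e^{qp}p^{-\ell-1}\psi(p)=\psi(d/dq)\,q^\ell .
\end{equation}

\section{Formulae for the Characteristic Polynomial}
\label{sec:formulae}

In this section $S$ is transitive and $r=b-a>0$. Put
$u_\pm(x)=\sum_{k\in M_\pm}x^k$. Then
\begin{equation}\label{eq:u}
u_+(x)=x^b\Bigl(\frac1{1-x}+\sum_{-d\le j<d}\epsilon_jx^j\Bigr),
\qquad \epsilon_j\in\{0,\pm1\},\quad \sum_j\epsilon_j=0 .
\end{equation}
The series $u_-$ has the same form with $a$ in place of $b$.

\subsection{Counting by alcoves}

The following argument extends the alcove counts for intervals of
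Athanasiadis~\cite{Ath04} and Yoshinaga~\cite{Y1}. In type $A$,
generating functions for transitive sets were found by
Bernardi~\cite{B}.

\begin{proposition}\label{pr:G}
For $q\ge1$, the number $L(q)$ is the coefficient of $x^q$ in
\[
G(x)=\frac1f\sum_{w\in W}\ \prod_{i=0}^\ell
u_{\sgn(w\alpha_i)}(x^{c_i}).
\]
\end{proposition}

\proof Consider the affine roots $\beta=\alpha+kq$, where
$\alpha\in\Phi$ and $k\in\Z$, and put $\sgn\beta=\sgn\alpha$. Their
zero sets cut the space into alcoves. Fix a strictly dominant vector
$v$. Assign to $x\in Z$ the alcove $B$ that contains $x-\varepsilon v$
for small $\varepsilon>0$. Then $\beta$ is positive on $B$ if and only
if either $\beta(x)>0$, or $\beta(x)=0$ and $\sgn\beta=-$. Hence $x$ is
counted by $L(q)$ if and only if
\begin{equation}\label{eq:cond}
\beta(x)\in M_{\sgn\beta}
\end{equation}
for all $\beta$ positive on $B$.

Every such $\beta$ is a sum of simple affine roots of $B$, and at least
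one summand has the same sign as $\beta$. By transitivity it therefore
suffices to impose (\ref{eq:cond}) on the simple affine roots
$\beta_0,\dots,\beta_\ell$ of $B$.

Modulo $qQ^\vee$ the alcoves are indexed by $w\in W$, and $\beta_i$ has
linear part $w\alpha_i$. The values $k_i=\beta_i(x)$ identify $Z$ with
the set of integer solutions of $\sum c_ik_i=q$. Moreover, the
conditions $k_i\in M_{\sgn(w\alpha_i)}$ imply that $x$ is assigned to
$B$. Since $Z/qQ^\vee\to Z/qZ$ is $f$-to-one, the formula follows.
\endproof

The poles of $G$ are $\rho$th roots of unity. So for large $q$,
\begin{equation}\label{eq:quasi}
L(q)=\sum_{\omega^\rho=1}\omega^{-q}\,
\Res_{p=0}\,e^{qp}\,G(\omega e^{-p}).
\end{equation}
The right side is a polynomial on each residue class modulo $\rho$. By
Dirichlet's theorem on primes, this polynomial is $\chi_\Phi(S,q)$ for
every class coprime to $\rho$. Put
\[
y_\pm^\omega(p)=e^{Np/2}u_\pm(\omega e^{-p}),\qquad y_\pm=y_\pm^1 .
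\]
Taking the class of $1$, we obtain
\begin{equation}\label{eq:master}
\chi_\Phi\Bigl(S,\frac{Nh}2+q\Bigr)=
\ell!\sum_{\omega^\rho=1}\omega^{-1}\Res_{p=0}\,
\frac{e^{qp}}{|W|}\sum_{w\in W}\prod_{i=0}^\ell
c_i\,y^{\omega^{c_i}}_{\sgn(w\alpha_i)}(c_ip).
\end{equation}

\subsection{The classical types}

By (\ref{eq:u}), both $y_\pm$ have a simple pole with residue $1$ at
$p=0$, and $\log(y_+/y_-)=-rp+O(p^2)$. Define
\[
\Lambda(p)=\frac{y_+(p)-y_-(p)}{\log\bigl(y_+(p)/y_-(p)\bigr)},
\qquad \phi_S(p)=p\,\Lambda(p)=1+O(p).
\]
In type $A_\ell$ all marks equal $1$, so (\ref{eq:LP}) gives
$G=u_-^{\ell+1}\E_\ell(u_+/u_-)$. By (\ref{eq:euler}) and
(\ref{eq:res}),
\begin{equation}\label{eq:A}
\chi_{A_\ell}(S,Nh/2+q)=\phi_S(d/dq)^{\ell+1}\,q^\ell .
\end{equation}

In types $B$, $C$, $D$ we have $\omega=\pm1$. Put
$\mu=\frac12\log\bigl(y_+(2p)/y_-(2p)\bigr)$. For functions on $[-1,1]$
write $\langle F,F'\rangle=\frac12\int FF'\,d\xi$. Define
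\begin{align*}
F_B(\xi)&=y_{\sgn\xi}(2p),\qquad F_C(\xi)=y^\omega_{\sgn\xi}(p),\\
F_D(\xi)&=(1-|\xi|)\,y^\omega_+(p)\,y^\omega_-(p)
+|\xi|\,y^\omega_{\sgn\xi}(p)^2,
\end{align*}
and $\kappa_X^\omega=\langle e^{-\mu\xi},F_X\rangle$ for $X=B,C,D$.

\begin{proposition}\label{pr:BCD}
For $\Phi=B_\ell,C_\ell,D_\ell$ with $\ell\ge4$ we have
\[
\chi_\Phi(S,Nh/2+q)=\gamma(d/dq)\,\phi_S(2\,d/dq)^m\,q^\ell,
\qquad \gamma=\gamma^{1}-\gamma^{-1},
\]
where $m$ and $\gamma^\omega(p)$, $\omega=\pm1$, are given by
\[
\begin{array}{c|ccc}
 & B_\ell & C_\ell & D_\ell\\ \hline
m & \ell-2 & \ell-1 & \ell-3\\
\gamma^\omega & 2p^3\kappa_D^\omega\kappa_B^\omega
 & (p\,\kappa_C^\omega)^2 & (p^2\kappa_D^\omega)^2
\end{array}
\]
\end{proposition}

\proof Let $\xi$ be uniform in $[-1,1]^\ell$. The signs of the numbers
$\alpha_i(\xi)$ are distributed like those of the roots $w\alpha_i$ for
uniform $w\in W$. The affine Dynkin diagram has a chain of $m$ roots
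$\xi_i-\xi_{i+1}$ of mark $2$. Each contributes the operator
\[
(TF)(\xi)=\frac12\int_{-1}^1y_{\sgn(\xi-\eta)}(2p)\,F(\eta)\,d\eta .
\]
The right end of the chain contributes $F_B$, $F_C$ or $F_D$ according
to the type. In type $D$ we have integrated over $\xi_\ell$ the two
factors belonging to $\xi_{\ell-1}\pm\xi_\ell$. The left end
contributes $F_C(-\xi)$ in type $C$ and $F_D(-\xi)$ otherwise. So the
average over $W$ of the product of the $y$'s in (\ref{eq:master}) has
the form $\langle F_X(-\xi),T^mF_Y\rangle$.

Direct integration shows that $e^{\mu\xi}$ is a right eigenfunction and
$e^{-\mu\xi}$ a left eigenfunction of $T$, both with eigenvalue
$\Lambda(2p)$. Write
\[
F_X=\kappa_X^\omega e^{\mu\xi}+R_X,\qquad
\langle e^{-\mu\xi},R_X\rangle=0 .
\]
We claim that $R_X$ is regular at $p=0$. It suffices to see that $F_X$
is a multiple of $e^{\mu\xi}$ plus a regular function. For $F_B$ and
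$F_C$ this holds because $y^\omega_+-y^\omega_-$ is regular and
$\mu=O(p)$. For $\omega=-1$ the function $F_D$ is itself regular. For
$\omega=1$ write $y_\pm=ye^{\pm\nu}$. Then $\mu=2\nu+O(p^2)$, and so
\[
F_D=y^2\bigl(1+2\nu\xi+O(p^2)\bigr)=y^2e^{\mu\xi}+O(1).
\]

Next, let $R$ be regular with $\langle e^{-\mu\xi},R\rangle=0$. Then
$\langle1,R\rangle=O(p)$, so
\[
TR=y_-(2p)\langle1,R\rangle+
\tfrac12\bigl(y_+(2p)-y_-(2p)\bigr)\int_{-1}^\xi R
\]
is again regular, and it is orthogonal to $e^{-\mu\xi}$. Therefore
\[
\langle F_X(-\xi),T^mF_Y\rangle=
\kappa_X^\omega\kappa_Y^\omega\Lambda(2p)^m+
\langle R_X(-\xi),T^mR_Y\rangle,
\]
and the last term has no pole. Now apply (\ref{eq:master}) and
(\ref{eq:res}).
\endproof

\section{The Functional Equation}\label{sec:fe}

\begin{lemma}\label{le:dual}
A transitive set $S$ is a complete residue system modulo $N$ if and
only if
\begin{equation}\label{eq:dual}
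u_-(1/x)=-x^{-N}u_+(x)
\end{equation}
as rational functions. Equivalently, $y_\pm(-p)=-y_\mp(p)$.
\end{lemma}

\proof We have $u_+(x)+u_-(1/x)=-\sum_{s\in S}x^s$. So (\ref{eq:dual})
says that $u_+=\sum_{s\in S}x^{s+N}/(1-x^N)$. This means that $M_+$ is
the disjoint union of the progressions $s+N,s+2N,\dots$, for $s\in S$.
Disjointness forces the elements of $S$ to be incongruent.

Conversely, let $S$ be a complete residue system. It suffices to show
that $-N<s\le N$ for all $s\in S$, since then $M_+$ is the union above.
At most one of $\pm N$ lies in $S$, so $N\in M_+\cup M_-$. If $s>N$,
then $s-N\in M_+$, and transitivity gives $s\in M_+$. If $s\le-N$, then
$-s-N\in M_-$, and transitivity gives $-s\in M_-$. Both conclusions
contradict $s\in S$.
\endproof

\noindent{\bf Proof of Theorem~\ref{th:fe}.}
$1\Rightarrow2$. Left multiplication by the longest element of $W$
reverses all the signs $\sgn(w\alpha_i)$. So (\ref{eq:dual}) gives
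\[
G(1/x)=(-1)^{\ell+1}x^{-Nh}G(x).
\]
Substitute $\omega\mapsto\omega^{-1}$ and $p\mapsto-p$ in
(\ref{eq:quasi}). We find that the quasi-polynomial there is multiplied
by $(-1)^\ell$ under $q\mapsto Nh-q$. Both $1$ and $Nh-1$ are coprime
to $\rho$, so (\ref{eq:fe}) follows.

$2\Rightarrow3$ is trivial.

$3\Rightarrow1$. By (\ref{eq:A}), the series $\phi_S^{\ell+1}$ has no
odd terms of degree $\le\ell$. As this holds for every $\ell$, the
series $\phi_S$ is even. Put $x=e^{-p}$, $\tilde y_\pm(p)=-y_\pm(-p)$
and $U=u_+/u_-$. Evenness of $\phi_S$ says that
\[
\log U(1/x)=k(x)\log U(x),\qquad
k=\frac{\tilde y_+-\tilde y_-}{y_+-y_-}.
\]
Here $k$ and $U$ are rational functions of $x$. Also $U$ is not
constant, because $\log U=-rp+O(p^2)$. Differentiation shows that
$k'\log U$ is rational. Since $\log U$ is not rational, $k$ is
constant, and letting $p\to0$ gives $k=-1$. Thus
\[
\tilde y_+/\tilde y_-=y_-/y_+,\qquad
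\tilde y_+-\tilde y_-=y_--y_+ .
\]
Hence $\tilde y_\pm=y_\mp$, and Lemma~\ref{le:dual} applies.
\endproof

\section{Differential Operators and Real Zeros}\label{sec:real}

Put $D=d/dz$. A polynomial is \emph{real-rooted} if it has real
coefficients and only real zeros, or is zero. We need three classical
facts.
\begin{itemize}
\item[(R1)] (Hermite--Biehler~\cite{Lev}.) If all zeros of a polynomial
$H$ lie in $\im z<0$, then the polynomial formed by the real parts of
its coefficients is real-rooted. If that polynomial is nonzero, its
zeros are simple.
\item[(R2)] (Hermite--Poulain~\cite{Lev}.) If $\psi$ is a locally
uniform limit of real-rooted polynomials, then $\psi(D)$ preserves
real-rootedness.
\item[(R3)] (de Bruijn~\cite{dB}.) If all zeros of a real polynomial
$P$ satisfy $(\im z)^2\le2m$, then $e^{-mD^2}P$ is real-rooted.
\end{itemize}

By (R2), the polynomial $(\sin D/D)^mz^\ell$ is real-rooted. The next
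theorem says that this is stable under perturbation of the symbol,
uniformly in the degree.

\begin{theorem}\label{th:real}
Let $\gamma_0$ be an entire function whose zeros are nonzero multiples
of $\pi$. There exist $R,\eta,m_0>0$ with the following property. Let
$\phi$ and $\gamma$ be holomorphic near the disc $|t|\le R$, with
$\phi$ real on the real axis, and suppose that on this disc
\[
\Bigl|\phi(t)-\frac{\sin t}{t}\Bigr|\le\eta,\qquad
|\gamma(t)-\gamma_0(t)|\le\eta .
\]
Let $m\ge m_0$ and $1\le\ell\le2m-2$. If the polynomial
$\gamma(D)\phi(D)^mz^\ell$ has real coefficients, then it is
real-rooted.
\end{theorem}

The operator $\phi(D)$ need not preserve real-rootedness. We will find
a smaller class of polynomials that it does preserve.

\subsection{A class of real-rooted polynomials}

For $P\ne0$ write $g_P=P'/P$. If $P$ is real-rooted and $\im z>0$, then
partial fractions give
\begin{equation}\label{eq:pf}
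\im g_P(z)\le0,\qquad |g_P'(z)|\le|\im g_P(z)|/\im z .
\end{equation}

\begin{lemma}\label{le:pick}
Suppose that all real linear combinations of two nonzero polynomials
$P,Q$ are real-rooted. Then $|g_P(z)-g_Q(z)|\le1/\im z$ for $\im z>0$.
\end{lemma}

\proof The function $F=P/Q$ is constant, or takes no real value in the
upper half-plane. In the second case $F$ or $-F$ maps this half-plane
to itself. The Schwarz--Pick lemma then gives
$|F'|\le|\im F|/\im z\le|F|/\im z$. Finally, $F'/F=g_P-g_Q$.
\endproof

Let $\K$ be the set of real polynomials $P$ such that
\[
P_c=P''+cP'+P\quad\mbox{is real-rooted for every }c\in\mathbb{R}.
\]
Let $\K^*$ consist of all $P\in\K$ together with all their $P_c$. By
Rolle's theorem both sets are closed under differentiation.

\begin{lemma}\label{le:bound}
Every nonzero $Q\in\K^*$ is real-rooted and satisfies $|g_Q(z)|\le2$
for $\im z\ge2$.
\end{lemma}

\proof Let $P\in\K$ have degree $n\ge1$, and let $\im z>0$. The
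derivative $P'=\lim_{c\to\infty}P_c/c$ is real-rooted. The function
$F=P/P'+P''/P'$ takes no real value in the upper half-plane and is
asymptotic to $z/n$. So $\im F>0$. Since $\im(P''/P')\le0$, we get
$\im(P/P')>0$, and $P$ is real-rooted.

Put $g=g_P(z)$. We have $F=1/g+g+g'/g$, so by (\ref{eq:pf})
\[
0<\im F\le|\im g|\left(\frac1{|g|^2}-1+\frac1{|g|\im z}\right).
\]
Hence $|g_P(z)|\le1+1/\im z$. The same bound holds for $P'\in\K$.
Lemma~\ref{le:pick}, applied to $P_c$ and $P'$, now gives
$|g_{P_c}(z)|\le1+2/\im z$.
\endproof

On $\K^*$, a differential operator acts almost as multiplication by its
symbol. Let $\|\psi\|$ denote the maximum of $|\psi|$ on $|t|\le3$.

\begin{lemma}\label{le:symbol}
Let $\psi$ be holomorphic near $|t|\le3$, and let $0\ne Q\in\K^*$. For
$\im z\ge2$ we have
\[
\left|\frac{(\psi(D)Q)(z)}{Q(z)}-\psi(g_Q(z))\right|
\le\frac{30\,\|\psi\|}{\im z}.
\]
\end{lemma}

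\proof Let $g_j=g_{Q^{(j)}}(z)$ for $j\le\deg Q$, and $g_j=0$ for
larger $j$. Then $|g_j|\le2$ by Lemma~\ref{le:bound}. Also
$|g_{j+1}-g_j|\le1/\im z$ by Lemma~\ref{le:pick} and (R2). Hence
$Q^{(k)}/Q=g_0\cdots g_{k-1}$ differs from $g_0^k$ by at most
$k^22^k/\im z$. The $k$th coefficient of $\psi$ has modulus at most
$3^{-k}\|\psi\|$, and $\sum k^2(2/3)^k=30$.
\endproof

\begin{lemma}\label{le:hermite}
If $1\le\ell\le2j$, then $H=e^{-jD^2}z^\ell$ belongs to $\K$.
\end{lemma}

\proof The Hermite polynomial $H$ is real-rooted and satisfies
$2jH''-zH'+\ell H=0$. Therefore
\[
\frac{H_c}{H'}=c+\frac z{2j}+\Bigl(1-\frac\ell{2j}\Bigr)\frac H{H'},
\]
which has positive imaginary part when $\im z>0$.
\endproof

\subsection{Proof of Theorem~\ref{th:real}}

Fix $\lambda>90e^{26}$ with $\sin4\lambda\ne0$, and put $R=10\lambda$.
Rescale $z$, so that $t$ is replaced by $2\lambda t$. Our functions are
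now holomorphic near $|t|\le5$, and $\phi$ is within $\eta$ of
\[
\phi_0(t)=\cos(\lambda t)\,s(t),\qquad
s(t)=\frac{\sin\lambda t}{\lambda t}.
\]
The zeros of $\phi_0$ are the nonzero multiples of $\tau=\pi/2\lambda$.
They are simple, and they include the zeros of $\gamma_0$. All
constants below are independent of $\phi$, $\gamma$, $m$ and $\ell$.

\medskip\noindent{\bf Step 1.} \emph{For small $\eta$, the operator
$\Theta=e^{2D^2}\phi(D)$ maps $\K$ to $\K$.}

Near each zero $c$ of $s$ in $|t|<4$, the function $\phi$ has exactly
one zero $c'$. This zero is real, since $\phi$ is real. Put
\[
\tilde s=s\prod_c\frac{t-c'}{t-c},\qquad \phi_1=\phi/\tilde s .
\]
The operator $\tilde s(D)$ preserves real-rootedness by (R2). The
function $\phi_1$ is real and holomorphic on $|t|\le4$. As $\eta\to0$,
it tends to $\cos\lambda t$ uniformly on the circle $|t|=4$, and hence
on the disc. So we may assume that
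$\|\phi_1-\cos\lambda t\|\le\frac12e^{-3\lambda}$. Define
\[
\psi(t)=e^{2t^2}\Bigl(1+e^{-i\lambda t}
\bigl(\phi_1(t)-\cos\lambda t\bigr)\Bigr).
\]
Then $\|\psi\|\le\frac32e^{18}$, and $|\psi|\ge\frac12e^{-8}$ on
$|t|\le2$.

Let $0\ne Q\in\K^*$. By Lemmas~\ref{le:bound} and~\ref{le:symbol} and
the choice of $\lambda$, the polynomial $\psi(D)Q$ has no zeros with
$\im z\ge\lambda$. Consequently all zeros of
\[
(\psi(D)Q)(z+i\lambda)=e^{2D^2}\bigl(\phi_1(D)+i\sin\lambda D\bigr)Q
\]
lie in $\im z<0$. By (R1), the polynomial $e^{2D^2}\phi_1(D)Q$ is
real-rooted, and so is $\Theta Q$. Since $(\Theta P)_c=\Theta(P_c)$, we
conclude that $\Theta\K\subseteq\K$.

\medskip
Put $\varphi=e^{t^2}\phi$ and $\varphi_0=e^{t^2}\phi_0$. By Step 1 and
Lemma~\ref{le:hermite},
\[
P:=\varphi(D)^{m-1}z^\ell=\Theta^{m-1}e^{-(m-1)D^2}z^\ell\in\K .
\]

\noindent{\bf Step 2.} \emph{There are $\delta,Y>0$ such that, for
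small $\eta$ and $\im z\ge Y$, the number $g=g_P(z)$ is at distance at
least $\delta$ from all zeros of $\phi_0$.}

Apply $\varphi(D)^m$ to the identity $zD\,z^\ell=\ell z^\ell$. Since
$\psi(D)z=z\psi(D)+\psi'(D)$ for every power series $\psi$, we get
\[
z\,D\varphi(D)P+m\,D\varphi'(D)P=\ell\,\varphi(D)P .
\]
Divide by $mP(z)$ and use Lemma~\ref{le:symbol}. With
$\varepsilon=\eta+1/\im z$ this gives
\begin{equation}\label{eq:state}
\frac zm\bigl(g\varphi_0(g)+O(\varepsilon)\bigr)+g\varphi_0'(g)
-\frac\ell m\,\varphi_0(g)=O(\varepsilon).
\end{equation}
Recall that $|g|\le2$ and $\ell/m\le2$.

The function $t\varphi_0(t)$ is bounded away from zero at the points of
$|t|\le2$ whose distance from $\tau\Z$ is at least $\tau/3$. So there
is a constant $K$ such that, for small $\varepsilon$, the inequality
$|z|\ge Km$ forces $g$ to be within $\tau/3$ of $\tau\Z$. The region
$\{|z|\ge Km,\ \im z\ge Y\}$ is connected, and $g\to0$ as
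$z\to i\infty$. Hence $|g|<\tau/3$ throughout this region.

Suppose now that $|z|\le Km$ and $|g-c|<\delta$, where $\phi_0(c)=0$.
Then (\ref{eq:state}) gives $c\,\varphi_0'(c)=O(\delta+\varepsilon)$.
Only finitely many zeros $c$ can occur, and all are simple and nonzero.
So this is impossible for small $\delta$ and $\varepsilon$.

\medskip\noindent{\bf Step 3.} \emph{Conclusion.}
By Step 2, $|\gamma_0(g)\varphi_0(g)|$ is bounded below for
$\im z\ge Y$. Decrease $\eta$ and increase $Y$ if necessary. Then
Lemma~\ref{le:symbol} shows that $P_1=\gamma(D)\varphi(D)P$ has no
zeros with $\im z\ge Y$. We have
\[
\gamma(D)\phi(D)^mz^\ell=e^{-mD^2}P_1 .
\]
The left side has real coefficients, and therefore so does $P_1$. Thus
the zeros of $P_1$ lie in the strip $|\im z|<Y$. Now (R3) finishes the
proof, with $m_0=Y^2/2$.
\endproof

\section{Roots of the Characteristic Polynomial}\label{sec:rh}

We now prove Theorem~\ref{th:rh}. The implication $2\Rightarrow3$ is
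trivial, and $3\Rightarrow1$ follows from Theorem~\ref{th:fe}. So let
$S$ be a transitive complete residue system. We must prove the Riemann
hypothesis for all $\Phi$ when $d/r$ is less than an absolute constant.
By Theorem~\ref{th:fe}, the polynomial
$i^{-\ell}\chi_\Phi(S,Nh/2+iz)$ has real coefficients. We need to show
that it is real-rooted.

Put $t=rp$. All limits below are taken as $d/r\to0$, and they are
uniform for $t$ in any fixed disc. In (\ref{eq:u}) we have
$e^{Np/2}e^{-bp}=e^{-(t+p)/2}$, and for $u_-$ we have
$e^{Np/2}e^{-ap}=e^{(t-p)/2}$. The finite sums are $O(d)$. Therefore
\begin{equation}\label{eq:lim}
p\,y_\pm(p)\to e^{\mp t/2},\qquad
p\,y_\pm^\omega(p)\to0\quad(\omega\ne1).
\end{equation}
Write $\sigma(t)=\sinh t/t$.

\subsection{Classical root systems of large rank}

By (\ref{eq:lim}), the function $\mu$ is holomorphic on any fixed disc
once $d/r$ is small, and $\mu\to-t$. The same holomorphy then holds for
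\[
\phi_S(2p)=2p\,y_-(2p)\,\frac{e^{2\mu}-1}{2\mu}
\]
and for the functions $\gamma^\omega$ of Proposition~\ref{pr:BCD}.
Evaluating the integrals that define $\kappa_X^1$, we find
\[
\phi_S(2p)\to\sigma(t),\quad 2p\,\kappa_B^1\to\sigma(t),\quad
p\,\kappa_C^1\to\sigma(t/2),\quad p^2\kappa_D^1\to\sigma(t/2)^2 .
\]
On the other hand, $p\,\kappa_C^{-1}$ and $p^2\kappa_D^{-1}$ (the
values at $\omega=-1$) tend to $0$, while $\kappa_B^\omega$ does not
depend on $\omega$. Hence $\gamma$ tends to
\[
\sigma(t/2)^2\sigma(t),\qquad \sigma(t/2)^2,\qquad \sigma(t/2)^4
\]
in types $B$, $C$, $D$ respectively. None of these functions depends on
the rank.

Substitute $q=irz$ in Proposition~\ref{pr:BCD}, and $q=irz/2$ in
(\ref{eq:A}). Up to a constant factor we obtain polynomials of the form
$\gamma(D)\phi(D)^mz^\ell$, with $m\ge\ell-3$. Here $\phi$ tends to
$\sin t/t$, and $\gamma$ tends to one of four entire functions whose
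zeros are nonzero multiples of $\pi$. (In type $A$ we take $\gamma=1$.)
The series $\phi_S$ is even by Lemma~\ref{le:dual}, so $\phi$ is real
on the real axis.

Theorem~\ref{th:real} now gives constants $\ell_0$ and $C_0$ such that
the Riemann hypothesis holds for all classical root systems of rank
$\ell\ge\ell_0$ whenever $r\ge C_0d$.

\subsection{The remaining root systems}

Only finitely many root systems are left, and for each of them we argue
as in~\cite{Y2}. In (\ref{eq:master}), every term with $\omega\ne1$
contains the factor $y^\omega_\pm(p)$ coming from $i=0$. So by
(\ref{eq:lim}), and then (\ref{eq:LP}) and (\ref{eq:euler}),
\begin{align*}
r^{-\ell}\chi_\Phi(S,Nh/2+rv)&\to
\ell!\,\Res_{t=0}\frac{e^{vt}}{t^{\ell+1}\,|W|}
\sum_{w\in W}\prod_{i=0}^\ell e^{-\sgn(w\alpha_i)c_it/2}\\
&=\prod_{i=0}^\ell\sigma\Bigl(\frac{c_i}2\frac d{dv}\Bigr)\,v^\ell
\end{align*}
coefficientwise. Put $v=iz$, and use
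\[
\frac{\sin(D/2)}{D/2}=\cos(D/4)\,\frac{\sin(D/4)}{D/4}
\]
for the factor with index $0$. By (R2), the limit is a constant
multiple of $\cos(D/4)P$ with $P$ real-rooted. This is the real part of
$P(z+i/4)$, so by (R1) it has $\ell$ simple real zeros. Every nearby
real polynomial of degree $\ell$ is therefore real-rooted. Thus the
Riemann hypothesis holds for $\Phi$ when $r\ge C_\Phi d$, for some
constant $C_\Phi$.

Taking $C$ to be the largest of $C_0$ and these finitely many constants
proves Theorem~\ref{th:rh}.
\endproof

\section{Sets Far from Intervals}\label{sec:semi}

Let $\Gamma$ be a \emph{numerical semigroup}, that is, an additive
submonoid of $\Z_{\ge0}$ with finite complement. Put
$P_\Gamma(x)=(1-x)\sum_{k\in\Gamma}x^k$. The semigroup is called
\emph{cyclotomic}~\cite{CGM} if all roots of the polynomial $P_\Gamma$
lie on the unit circle. All complete intersection semigroups are
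cyclotomic. In particular this holds for semigroups with two
generators, and for the semigroups of irreducible plane curve
singularities.

For elements $m_-<m_+$ of $\Gamma$, the set
\[
S=\Z\setminus\bigl((m_++\Gamma)\cup-(m_-+\Gamma)\bigr)
\]
is transitive, with $M_\pm=m_\pm+\Gamma$ and $r=m_+-m_-$. The case
$\Gamma=\Z_{\ge0}$ gives the intervals of~\cite{PS}, for which the
formula below is known; see~\cite{PS,T}.

\begin{theorem}
Suppose that $r$ is coprime to the marks of $\Phi$, as it always is in
type $A$. Let $X$ be the shift operator $F(q)\mapsto F(q-1)$. Then
\[
\chi_\Phi(S,q)=\prod_{i=0}^\ell
\frac{[r]_{X^{c_i}}\,P_\Gamma(X^{c_i})}{r}\cdot(q-m_-h)^\ell .
\]
If $\Gamma$ is cyclotomic, then $S$ satisfies the Riemann hypothesis
for $\Phi$, whatever its defect.
\end{theorem}

\proof Proposition~\ref{pr:G} and (\ref{eq:LP}) give
\[
G(x)=x^{m_-h}\,\frac{\E_\ell(x^r)}{(1-x^r)^{\ell+1}}
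\prod_{i=0}^\ell[r]_{x^{c_i}}P_\Gamma(x^{c_i}).
\]
Each of the $\ell+1$ factors $[r]_{x^{c_i}}$ vanishes at all $r$th
roots of unity other than $1$. So $x=1$ is the only pole. The formula
now follows from (\ref{eq:quasi}), (\ref{eq:euler}) and
(\ref{eq:res}).

If $\Gamma$ is cyclotomic, the operator is a constant times a product
of factors $X+z$ with $|z|=1$. By a lemma in~\cite[\S9]{PS}, such a
factor takes a polynomial whose roots have real part $c$ to one whose
roots have real part $c+\frac12$.
\endproof

\noindent\textbf{Examples:}
\begin{enumerate}
\item The semigroup $\Gamma=\langle2,3\rangle$ with $m_-=0$ and $m_+=2$
gives $S=\{-1,1,3\}$. The arrangement $x_i-x_j=-1,1,3$, for
$1\le i<j\le n$, has characteristic polynomial
$2^{-n}\sum_k\binom nk(q-3k)^{n-1}$.

\item The bound on the defect in Theorem~\ref{th:rh} cannot be omitted.
Let $a\ge201$. From $[-a+1,a]$ remove $a-66$ and $-a+67$, and adjoin
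$-a-66$ and $a+67$. The result is a transitive complete residue system
with $r=1$ and $d=67$. We have
\[
\phi_S(p)=1+2\cosh67p-2\cosh66p .
\]
Its second and fourth derivatives at $0$ are $m_2=266$ and
$m_4=266\cdot8845$. By (\ref{eq:A}),
\[
\chi_{A_4}(S,5a+q)=q^4+30m_2q^2+5m_4+60m_2^2 .
\]
As a quadratic in $q^2$ this has discriminant $20(33m_2^2-m_4)<0$. So
the functional equation holds, but the Riemann hypothesis fails.

\item Transitivity cannot be omitted from Theorem~\ref{th:fe}. The set
$\{2,3\}$ is a complete residue system modulo $2$. In type $A_3$ no
triangle of its hyperplanes has a common point, while exactly twelve
$4$-cycles do. Whitney's formula gives the characteristic polynomial
$q^3-12q^2+60q-116$, which does not vanish at the center $q=4$.
\end{enumerate}

We do not know whether a nontransitive set with $a<b$ can satisfy the
functional equation for all root systems, apart from dilations and
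reflections of transitive sets.

\end{document}
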